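\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title{Exact degrees and integrability of black and white lattices with a weak Lax pair}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Lax pair of the flipped H1$\epsilon$ model allows two different equations on each cell of the square lattice, so that every black and white colouring defines a 3D consistent system. We find the exact degrees of the iterates for every colouring. We prove that a periodic, or stationary ergodic, colouring has vanishing algebraic entropy if and only if no rectangle has exactly three black corners. The entropy of any periodic colouring is obtained from a determinant, and for independent random colourings we give a positive almost sure lower bound.
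\end{abstract}

\section{Introduction}

Consistency around the cube \cite{ABS} and vanishing algebraic entropy \cite{BV,V06} are two standard tests of integrability for quad equations. Hietarinta and Viallet \cite{HV} showed by example that they can disagree. For a system taken from Boll's classification \cite{Boll}, the zero curvature condition splits into two factors, and either factor may be imposed on any cell. Each choice is a black and white colouring of the lattice, and all choices are 3D consistent.

In \cite{HV} the first degrees were computed for colourings with periods up to $(2,3)$. Some of the sequences were quadratic and others exponential. One positive entropy was obtained by fitting a generating function, a second was only estimated, and random colourings were expected to be non-integrable. As far as we know, no rule separating the two behaviours has been proposed, and none of these positive entropies has been proved. Related work on two-coloured lattices \cite{XP,GSL} deals with the arrangements dictated by rhombic or trapezoidal symmetry.

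Here we solve the problem for all periods. We obtain an exact degree formula for an arbitrary colouring (Theorem~\ref{T1}), a necessary and sufficient condition for integrability which covers periodic and random colourings (Theorem~\ref{T2}), and the exact entropy of every periodic colouring (Theorem~\ref{T3}). No genericity of the parameters is needed.

The idea of reading degrees off singularity patterns is due to Halburd \cite{Hal}. Mase \cite{Mase} made it rigorous for lattices carrying a single quad equation. Factorization of the iterates into irreducible blocks was used in \cite{KMMT,V15}, and paths of singular edges were studied for the ABS equations by Atkinson \cite{Atk}. In the present model the singularity pattern varies from cell to cell, and may be arbitrarily long or fail to close. We therefore prove directly everything that we need about it.

Section~\ref{S2} recalls the model and rewrites it in bond variables. The degree formula is stated in section~\ref{S3} and proved in section~\ref{S4}. In section~\ref{S5} we classify the integrable colourings. Section~\ref{S6} gives the entropy of periodic patterns and treats the examples of \cite{HV}.

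\section{The model, a reminder}\label{S2}

\subsection{Equations and degrees}
The cell $c=(n,m)$ has corners $x=x_{n,m}$, $x_1=x_{n+1,m}$, $x_2=x_{n,m+1}$ and $x_{12}=x_{n+1,m+1}$. Its \emph{level} is $|c|=n+m$, and $c\le e$ means inequality in both coordinates. According to its colour, a cell carries one of the equations
\begin{subequations}\label{model}
\begin{align}
\text{white:}\quad & x-x_1-x_2+x_{12}=0,\\
\text{black:}\quad & \alpha(x-x_2)(x_1-x_{12})-\beta(x-x_1)(x_2-x_{12})+\delta^2\alpha\beta(\alpha-\beta)=0 .
\end{align}
\end{subequations}
These are top1 and top2 of \cite{HV}, with $\alpha=p-r$, $\beta=q-r$ and $\delta^2=-\epsilon$. The black equation is Q1 of \cite{ABS}. We allow $\alpha=\alpha_n$ to depend on the column and $\beta=\beta_m$ on the row. The constant $\delta\in\mathbb C$ is arbitrary, and the only assumption is
\[
\alpha_n\beta_m(\alpha_n-\beta_m)\neq0\qquad\text{for all }n,m .
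\]

The values $x_{n,m}$ with $n+m\in\{0,1\}$ are indeterminates, and the cells of level $\ge0$ determine the values above them. The degree of $x_{n,m}$ is the larger of the total degrees of its numerator and denominator, in lowest terms. We put
\[
d_k=\max\{\deg x_{n,m}:\ n,m\ge0,\ n+m\le k\},\qquad E=\limsup_{k\to\infty}\frac1k\log d_k ,
\]
and call the colouring \emph{integrable} if its entropy $E$ vanishes. The restriction to a quadrant matters only for non-periodic colourings.

\subsection{Bond variables}
Following a standard passage from quad equations to Yang--Baxter maps \cite{PTV}, we attach to the bottom, left, top and right bonds of a cell the variables
\[
u=\frac{x_1-x}{\alpha},\quad v=\frac{x_2-x}{\beta},\quad
u'=\frac{x_{12}-x_2}{\alpha},\quad v'=\frac{x_{12}-x_1}{\beta}.
\]
We call $u,v$ the inputs and $u',v'$ the outputs. A white cell gives $u'=u$, $v'=v$. A black cell gives
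\begin{equation}\label{bond}
\alpha(u'-u)=\beta(v'-v),\qquad \alpha(uu'-\delta^2)=\beta(vv'-\delta^2),
\end{equation}
that is,
\begin{equation}\label{map}
u'=-v+\frac{\alpha-\beta}{\alpha}\,\frac{v^2-\delta^2}{v-u},\qquad
v'=-u+\frac{\alpha-\beta}{\beta}\,\frac{u^2-\delta^2}{v-u}.
\end{equation}
Introduce the three affine forms
\[
\ell^0=v-u,\qquad \ell^{\pm}=\alpha(u\mp\delta)-\beta(v\mp\delta).
\]
Then \eqref{map} can be written as
\begin{equation}\label{fact}
u'\mp\delta=\frac{(v\pm\delta)\,\ell^\pm}{\alpha\,\ell^0},\qquad
v'\mp\delta=\frac{(u\pm\delta)\,\ell^\pm}{\beta\,\ell^0},
\end{equation}
and it follows that
\begin{equation}\label{inv}
\ell^\pm(u',v')=\ell^\pm,\qquad \ell^0(u',v')=\frac{\ell^+\ell^-}{\alpha\beta\,\ell^0}.
\end{equation}
Since $\alpha\ne\beta$, the pair $(\ell^0,\ell^+)$ is a system of affine coordinates. Hence \eqref{map} is a birational involution, and it is an automorphism of the complement of the lines $\ell^0\ell^+\ell^-=0$. It is also symmetric under $(u,\alpha)\leftrightarrow(v,\beta)$.

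\medskip\noindent{\bf Remark:} The other pair of equations of \cite{HV}, bottom1 and bottom2, has the same entropy. For $\delta=0$ it coincides with \eqref{model}. For $\delta\neq0$, in the variable $y=(1+\delta x)/(1-\delta x)$, it reads
\[
y\,y_{12}=y_1y_2,\qquad \alpha(y-y_2)(y_1-y_{12})=\beta(y-y_1)(y_2-y_{12}).
\]
Define bond variables by $(u-\delta)/(u+\delta)=y_1/y$ and $(v-\delta)/(v+\delta)=y_2/y$. The first equation gives $u'=u$, $v'=v$. The second gives $\alpha(u\mp\delta)(u'\pm\delta)=\beta(v\mp\delta)(v'\pm\delta)$, which is \eqref{bond}. So both pairs have the same bond dynamics. Up to level $k$, vertex values are recovered by sums or products over $O(k)$ bonds, both in the initial data and in the iterates. The two degree sequences therefore bound each other up to factors polynomial in $k$.

\section{Zigzags and the degree formula}\label{S3}

Let $\Gamma_k$ be the staircase formed by the bonds between the diagonals $n+m=k$ and $n+m=k+1$. The cells of level $k$ have their inputs on $\Gamma_k$ and their outputs on $\Gamma_{k+1}$.

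A \emph{zigzag} is a sequence of bonds, one on each staircase, which goes straight through white cells and turns in black cells. Thus in a black cell it goes from the bottom to the right side, or from the left to the top side. Every bond lies on exactly one zigzag.

Two zigzags leave a black cell $c$, the first through the top and the second through the right side. Let $\hat c$ be the first \emph{black} cell that they both enter, if there is one. Their parts between $c$ and $\hat c$ are the two \emph{arms} of $c$; the arms are infinite if $\hat c$ does not exist. Let $T(c)$ be the set of black cells, other than $c$ and $\hat c$, in which an arm turns. We say that $c$ \emph{encloses} the vertex $(n,m)$ if exactly one of its arms contains a horizontal bond at height $m$ to the left of this vertex. In particular $c$ encloses its own upper right corner, and it encloses only vertices $\ge c+(1,1)$.

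Write $Uc$ for the next black cell above $c$ in its column, and $Rc$ for the next black cell to the right in its row. We shall use three simple facts.
\begin{itemize}
\item Zigzags can be traced backwards. Hence for a black cell $e$ there is at most one $c$ with $\hat c=e$. We denote it by $\check e$.
\item The arms leave $c$ in different directions and enter $\hat c$ in different directions. Hence their numbers of turns have the same parity.
\item The first arm never meets the row of $c$ again, and the second never meets its column. Hence $Uc$ and $Rc$ belong to $T(c)$ whenever they exist, and both exist if $\hat c$ does.
\end{itemize}
A black cell $c$ is \emph{flat} if $RUc$ and $URc$ exist and are equal. Equivalently, $\hat c$ exists and $T(c)=\{Uc,Rc\}$. A black cell which is not flat is a \emph{defect}.

\begin{theorem}\label{T1}
Take any colouring. For black cells $e$ with $|e|\ge0$, define integers $N_e$ recursively by
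\begin{equation}\label{rec}
N_e+N_{\check e}=1+\sum_{c:\ e\in T(c)}N_c ,
\end{equation}
where $N=0$ for cells which do not exist or have negative level. Then
\begin{equation}\label{deg}
\deg x_{n,m}=1+\sum_{c\text{ encloses }(n,m)}N_c .
\end{equation}
In particular the degrees do not depend on $\alpha_n$, $\beta_m$ or $\delta$.
\end{theorem}

\section{Singularities}\label{S4}

All cells in this section have level $\ge0$. Let $K$ be the field of rational functions in the bond variables of $\Gamma_0$. Each cell acts birationally, so the variables of any $\Gamma_k$ are algebraically independent and generate $K$. An irreducible polynomial $\pi$ in the variables of some $\Gamma_k$ thus defines a valuation $\ord_\pi$ on $K$.

Given such a valuation, $f\in K$ is \emph{finite} if its order is $\ge0$, and a \emph{unit} if its order is $0$. A finite $f$ has a residue $\bar f$. A family is \emph{generic} if its members are finite and their residues are algebraically independent. A black cell is \emph{regular} if $\ell^0,\ell^+,\ell^-$ are units at its inputs. By \eqref{inv} this is equivalent to the same condition at its outputs, and it implies that all four bond variables are finite.

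For a black cell $c$ and $\sigma\in\{0,+,-\}$, let $\ell^\sigma_c$ be the form $\ell^\sigma$ evaluated at the inputs of $c$. It is an irreducible polynomial on $\Gamma_{|c|}$, and we denote its valuation by $\nu^\sigma_c$.

\subsection{Where singularities start}
The first step is to exclude coincidences between singularities created in different cells.

\begin{lemma}\label{L1}
Let $e$ be a black cell.
\begin{enumerate}
\item[(i)] For the valuation defined on $\Gamma_{|e|+1}$ by $\ell^\sigma(u'_e,v'_e)$, all black cells of level $>|e|$ are regular.
\item[(ii)] For $\nu^\sigma_e$, all black cells of level $<|e|$ are regular.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We show by induction on the level that the black cells are regular, and that $z\pm\delta$ are units for every bond variable $z$. The second property holds on $\Gamma_{|e|+1}$, because $\ell^\sigma$ involves both of its arguments. By \eqref{fact}, regular cells preserve it.

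Let $c$ be a black cell with $|c|>|e|$, and assume the statement below the level of $c$. The cells $c$ and $e$ differ in their column or in their row. By symmetry we may suppose that they differ in their column. Let $z$ be the variable of the horizontal bond of $\Gamma_{|e|+1}$ in the column of $c$, and let $K_0$ be the field generated by the other variables of $\Gamma_{|e|+1}$. The polynomial defining the valuation does not involve $z$. So $\bar z$ is transcendental over the residue field $k_0$ of $K_0$.

Now climb the column from $\Gamma_{|e|+1}$ to $c$. The left inputs $v$ of these cells, including $c$, do not depend on $z$, so their residues lie in $k_0$. A white cell leaves $\bar u$ unchanged. By \eqref{map}, a black cell below $c$ applies to $\bar u$ a M\"obius transformation over $k_0$, which is invertible because $\bar v^2\ne\delta^2$. Thus $\bar u_c$ is transcendental over $k_0$, while $\bar v_c\in k_0$. Each of the three forms involves $u$, so $c$ is regular.

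(ii) A half turn of the lattice exchanges inputs and outputs. Since \eqref{map} is an involution, the same argument applies downwards.
\end{proof}

\begin{lemma}\label{L2}
Each $\nu^\sigma_c$ equals $\ord_{\tau^\sigma_c}$ for an irreducible polynomial $\tau^\sigma_c$ on $\Gamma_0$. These polynomials are pairwise non-proportional, except that $\tau^+_c=\tau^-_c$ when $\delta=0$. For every other irreducible polynomial on $\Gamma_0$, all bond variables are finite and all black cells are regular.
\end{lemma}

\begin{proof}
Let $S_k$ be the polynomial ring of $\Gamma_k$. Invert in $S_k$ the three forms at the inputs of all black cells of level $k$, and invert in $S_{k+1}$ the three forms at their outputs. By \eqref{inv} we obtain the same ring. Consequently, if all black cells of level $k$ are regular for a valuation, its valuation ring is a localization of $S_k$ if and only if it is a localization of $S_{k+1}$. Such a localization is taken at a prime ideal of height one, which is principal.

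By Lemma~\ref{L1}(ii) we can in this way carry $\nu_c^\sigma$ down to $S_0$, which defines $\tau^\sigma_c$. The valuation determines $c$, as the only irregular cell of lowest level, and it determines the line $\ell^\sigma_c=0$.

Conversely, let $\pi\in S_0$ be irreducible, and suppose that $c$ is an irregular cell of lowest level for $\ord_\pi$. The valuation ring is then the localization of $S_{|c|}$ at a principal prime ideal containing some $\ell^\sigma_c$. As $\ell_c^\sigma$ is irreducible, $\ord_\pi=\nu^\sigma_c$.
\end{proof}

\subsection{How they propagate}

\begin{lemma}\label{L3}
Let $c$ be a black cell. If $\hat c$ exists, let $\varsigma=(-1)^j$, where $j$ is the number of turns of either arm. The nonzero orders of the forms $\ell^0_e,\ell^+_e,\ell^-_e$, over all black cells $e$, are exactly the following.
\[
\begin{array}{l|c|c|c}
 & e=c & e\in T(c) & e=\hat c\\ \hline
\text{\rm I. }\ \nu^0_c & \ell^0:1 & \ell^0,\ell^+,\ell^-:-1 & \ell^0:-1\\
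\text{\rm II. }\ \nu^\pm_c,\ \delta=0 & \ell^+=\ell^-:1 & \text{none} & \ell^0:2,\quad \ell^+=\ell^-:1\\
\text{\rm III. }\ \nu^\sigma_c,\ \sigma=\pm,\ \delta\neq0 & \ell^\sigma:1 & \text{none} & \ell^0:1,\quad \ell^{\varsigma\sigma}:1
\end{array}
\]
In cases {\rm II} and {\rm III} all bond variables are finite. In case {\rm I}, $x_{n,m}-x_{0,0}$ has a simple pole if $c$ encloses $(n,m)$, and is finite otherwise.
\end{lemma}

\begin{proof}
The levels below $|c|$ are covered by Lemma~\ref{L1}(ii), and the statement at level $|c|$ is clear. For a bond variable $z$ put
\[
\text{I: }\ \phi(z)=\gamma z,\qquad \text{II: }\ \phi(z)=\frac1z,\qquad
\text{III: }\ \phi(z)=\frac{z+\mu}{z-\mu}\quad(\mu=\sigma\delta),
\]
where $\gamma$ is the parameter $\alpha_n$ or $\beta_m$ of the bond. Let $a\ominus b$ mean $a-b$ in cases I and II, and $a/b$ in case III. Then $\phi(-z)$ is the inverse of $\phi(z)$ in the corresponding group, and by \eqref{bond} and \eqref{fact} every cell satisfies
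\begin{equation}\label{cons}
\phi(u)\ominus\phi(v)=\phi(u')\ominus\phi(v').
\end{equation}
On a bond which an arm reaches after $j$ turns, put $t=\phi((-1)^jz)$. For $|c|<k\le|\hat c|$, let $t_1,t_2$ be these quantities on the bonds where the first and second arms meet $\Gamma_k$. We prove by induction on $k$:
\begin{quote}
$(*)$ $t_1$ and $t_2$ have simple poles, and $w=t_1\ominus t_2$, together with the variables on all the other bonds of $\Gamma_k$, is generic.
\end{quote}

\paragraph{Opening.} For $k=|c|+1$ the simple poles follow from \eqref{fact}. By \eqref{cons}, $w=\phi(u_c)\ominus\phi(v_c)$. On the line $\ell^\sigma=0$ this equals, in the three cases,
\[
(\alpha-\beta)u,\qquad \frac{\alpha-\beta}{\alpha u},\qquad \frac{\alpha(u+\mu)}{\beta(v+\mu)} .
\]
None of these is constant on that line, since $\alpha\neq\beta$. The other cells of level $|c|$ act birationally on generic inputs. So $(*)$ holds.

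\paragraph{Turning.} Let $k<|\hat c|$. White cells change nothing, even if both arms pass through the same one. Black cells not met by the arms are regular and act birationally on the residues.

Suppose that an arm enters a black cell as $u$, after $j$ turns; entry as $v$ is symmetric. The other input $v$ is generic. So the three forms have simple poles in case I, and are units in cases II and III. By \eqref{map}, $u'$ is finite, with
\[
\bar u'=-\bar v\quad\text{(I)},\qquad
\bar u'=-\frac\beta\alpha\,\bar v+\frac{\alpha-\beta}{\alpha}\,\bar u\quad\text{(II, III)},
\]
where in cases II and III $\bar u$ is the constant $0$ or $\pm\delta$. In each case $\bar v\mapsto\bar u'$ is an invertible affine map. The arm leaves as $v'$, and \eqref{cons} gives
\begin{equation}\label{tnew}
t_{\rm new}=\big(t_{\rm old}\ominus\phi((-1)^jv)\big)\ominus\phi((-1)^ju').
\end{equation}
So $t$ keeps its simple pole, and $\bar w$ is shifted or multiplied by a nonzero rational function of $\bar v$, or is unchanged. Altogether the residues in $(*)$ undergo a birational transformation, and $(*)$ holds on $\Gamma_{k+1}$.

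\paragraph{Closing.} Let $k=|\hat c|$, and let $u,v$ be the inputs of $\hat c$. The numbers of turns of the two arms have the same parity. Hence $\omega=\phi(u)\ominus\phi(v)$ is $\pm w$ in cases I and II, and $w^{\pm1}$ in case III.
\begin{itemize}
\item[I.] The forms $\ell^\pm=\omega\mp(\alpha-\beta)\delta$ are units, and $\beta\ell^0=(\alpha-\beta)u-\omega$ has a simple pole. By \eqref{inv}, $\ell^0(u',v')$ has a simple zero, and $\alpha u'-\beta v'=\omega$.
\item[II.] Here $u$ and $v$ have simple zeros. So $\ell^0=\omega uv$ has a double zero, and $\ell^+(u',v')=\ell^+=(\alpha-\beta)u-\beta\ell^0$ has a simple zero. By \eqref{fact}, $\bar u'=(\alpha-\beta)/(\alpha\bar\omega)$.
\item[III.] Here $u-\varsigma\mu$ and $v-\varsigma\mu$ have simple zeros, and the quotient of the second by the first has residue $\zeta=\bar\omega^{\,\varsigma}$. So $\ell^0$ and $\ell^{\varsigma\sigma}=\ell^{\varsigma\sigma}(u',v')$ have simple zeros, and $\ell^{-\varsigma\sigma}$ is a unit. By \eqref{fact},
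\[
\bar u'=\varsigma\mu+\frac{2\varsigma\mu\,(\alpha-\beta\zeta)}{\alpha(\zeta-1)} .
\]
\end{itemize}
In each case one of the three forms has a simple zero at the outputs of $\hat c$, and a complementary affine coordinate has as residue a non-constant M\"obius function of $\bar w$. This coordinate, together with the remaining variables of $\Gamma_{k+1}$, is therefore generic. It follows that $\nu^\sigma_c$ is exactly the valuation defined by that form on $\Gamma_{k+1}$. By Lemma~\ref{L1}(i), all later black cells are regular. This proves the table, and shows that bond variables have poles only in case I, on the arms.

\paragraph{Vertex values.} Consider case I. By \eqref{tnew} and $(*)$, all the values of $t$ on both arms differ by finite quantities. Horizontal bonds of the first arm have $j$ even, so $\alpha u=t$ on them. Horizontal bonds of the second arm have $j$ odd, so $\alpha u=-t$ on them. Now $x_{n,m}$ is an initial value plus the sum of $\alpha u$ over the bonds at height $m$ between $\Gamma_0$ and $(n,m)$. Each arm contributes at most one of these bonds. The sum has a pole, necessarily simple, precisely when exactly one arm contributes.
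\end{proof}

\subsection{Counting}

\begin{proof}[Proof of Theorem~\ref{T1}]
Lemmas~\ref{L2} and \ref{L3} give the order of $\ell^\sigma_e$ at every irreducible polynomial on $\Gamma_0$. Up to constant factors,
\begin{equation}\label{tau}
\ell^0_e=\frac{\tau^0_e\,\tau^+_{\check e}\,\tau^-_{\check e}}{\tau^0_{\check e}\;\Pi_e},\qquad
\ell^\pm_e=\frac{\tau^\pm_e\,\tau^{\pm\varsigma}_{\check e}}{\Pi_e},\qquad
\Pi_e=\prod_{c:\ e\in T(c)}\tau^0_c .
\end{equation}
Here $\varsigma$ refers to the arms of $\check e$, and the factors belonging to $\check e$ are omitted if this cell does not exist or has negative level.

For a rational function on $\Gamma_0$, call the degree of the numerator minus that of the denominator its \emph{excess}, and the quotient of their top homogeneous parts its \emph{leading form}. On each $\Gamma_k$ the bond variables have excess $1$ and algebraically independent leading forms. Indeed this is true on $\Gamma_0$, and the leading forms evolve by the same system with $\delta=0$, which is birational. Hence every $\ell^\sigma_e$ has excess $1$.

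Put $N^\sigma_c=\deg\tau^\sigma_c$. Taking the excess in \eqref{tau} gives
\[
N^0_e+N^+_{\check e}+N^-_{\check e}-N^0_{\check e}\;=\;N^\pm_e+N^{\pm\varsigma}_{\check e}\;=\;1+\sum_{c:\ e\in T(c)}N^0_c .
\]
By induction on the level, $N^0_e=N^+_e=N^-_e$, and their common value satisfies \eqref{rec}.

Finally, $x_{0,0}$ and the variables of $\Gamma_0$ are related to the initial values by an invertible linear change, which preserves degrees. Write $x_{n,m}=x_{0,0}+P/Q$, with $P,Q$ coprime polynomials on $\Gamma_0$. Since $P/Q$ is a linear combination of bond variables, $\deg P\le\deg Q+1$, and so $\deg x_{n,m}=1+\deg Q$. By Lemmas~\ref{L2} and \ref{L3}, $Q$ is the product of the $\tau^0_c$ over the cells $c$ enclosing $(n,m)$. This is \eqref{deg}.
\end{proof}

\section{Which colourings are integrable}\label{S5}

By a \emph{rectangle} we mean four cells $(n,m)$, $(n',m)$, $(n,m')$, $(n',m')$ with $n\neq n'$ and $m\neq m'$, called its corners.

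\begin{theorem}\label{T2}
Let the colouring be doubly periodic, or random with a translation invariant ergodic law; in the random case all assertions hold almost surely. Let $\theta$ be the density of defects. The following are equivalent:
\begin{enumerate}
\item[(a)] $E=0$;
\item[(b)] no rectangle has exactly three black corners;
\item[(c)] $\theta=0$.
\end{enumerate}
When they hold, the degrees grow at most quadratically and are given by \eqref{count} below. When they fail,
\[
E\ \ge\ \liminf_{k\to\infty}\frac1k\log d_k\ \ge\ \frac\theta2\,\log2\ >\ 0 ,
\]
and if the colouring has horizontal and vertical periods $(h_1,h_2)$, also $E\ge(\log 2)/(h_1+h_2)$.
\end{theorem}

The theorem will follow from two propositions which are valid for arbitrary colourings.

\subsection{Decoupled colourings}

\begin{proposition}\label{P1}
If no rectangle has exactly three black corners, then
\begin{equation}\label{count}
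\deg x_{n,m}=1+\#\{\text{black cells }(i,j):\ i<n,\ j<m,\ i+j\ge0\}.
\end{equation}
\end{proposition}

\begin{proof}
The hypothesis says that any two rows have either the same or disjoint sets of black columns. So the black set is a union of \emph{blocks} $I\times J$, no two of which share a row or a column. Within a block, $T(c)$ consists of those among $Uc,Rc$ which exist, and $\hat c=URc$ if both exist. Then \eqref{rec} reads
\[
N_e=1+N_{U^{-1}e}+N_{R^{-1}e}-N_{U^{-1}R^{-1}e}.
\]
By inclusion and exclusion, $N_e$ is the number of cells $c\le e$ of the block with $|c|\ge0$. A cell encloses $(n,m)$ if and only if it is the largest cell $(i,j)$ of its block with $i<n$ and $j<m$. Summing over the blocks in \eqref{deg} gives \eqref{count}.
\end{proof}

\noindent{\bf Remark:} White cells transmit the bond variables unchanged, so different blocks do not interact. After the other rows and columns are deleted, each block is an ordinary Q1 lattice in bond variables. It therefore has the usual Lax pair of Q1, with a spectral parameter, although the Lax pair of the colouring as a whole is weak.

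\subsection{Defects force exponential growth}

The recursion \eqref{rec} contains a negative term, so a lower bound requires an argument. For black cells of any level, put $A(e,c)=1$ if $e\in T(c)$, $A(e,c)=-1$ if $e=\hat c$, and $A(e,c)=0$ otherwise. This kernel vanishes unless $e\ge c$ and $e\neq c$. So $G=\sum_{j\ge0}A^j$ is well defined, $G(e,c)=0$ unless $e\ge c$, and \eqref{rec} gives
\begin{equation}\label{green}
N_e=\sum_{|c|\ge0}G(e,c).
\end{equation}

\begin{lemma}\label{L4}
Let $b\ge0$ be a finitely supported function on the black cells. Put $M(c)=\sum_e b(e)G(e,c)$, with $M=0$ on cells which do not exist. Then
\[
M(c)\ge b(c)+\max\{M(Uc),M(Rc)\}\ge0
\]
for every black cell $c$. If $c$ is a defect, then
\[
M(c)\ge b(c)+M(Uc)+M(Rc).
\]
In particular $G\ge0$.
\end{lemma}

\begin{proof}
From $G=I+GA$ we get
\[
M(c)=b(c)+\sum_{e\in T(c)}M(e)-M(\hat c).
\]
Since $M$ vanishes at high levels, we may use descending induction on $|c|$. If $\hat c$ does not exist, both inequalities are immediate. If it exists, it is reached from any $e\in T(c)$ by a succession of steps $U$ and $R$, so $M(e)\ge M(\hat c)\ge 0$ by induction. The negative term can thus be absorbed by any one element of $T(c)$. Absorbing it by $Rc$, or by $Uc$, gives the first inequality. At a defect $T(c)$ has a third element, and absorbing it there gives the second.
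\end{proof}

Let $\Delta_k$ be the triangle of cells $(n,m)$ with $n,m\ge0$ and $n+m<k$, and let $\kappa_k$ be the number of defects in it.

\begin{proposition}\label{P2}
For every colouring and every $k\ge1$,
\[
d_{k+1}\ \ge\ \frac{2}{k(k+1)}\;2^{\kappa_k/k}.
\]
\end{proposition}

\begin{proof}
Take $b=1$ on the black cells of $\Delta_k$ and $b=0$ elsewhere, and put $f=1+M$. Then $f=1$ on the cells of the quadrant outside $\Delta_k$. For a black cell $c\in\Delta_k$, Lemma~\ref{L4} gives $f(c)\ge\sqrt{f(Uc)f(Rc)}$. At a defect it gives
\[
f(c)\ge f(Uc)+f(Rc)\ge2\sqrt{f(Uc)f(Rc)} .
\]
Multiplying over the black cells of $\Delta_k$, we obtain
\[
2^{\kappa_k}\le\prod_c\sqrt{\frac{f(c)}{f(Rc)}}\ \prod_c\sqrt{\frac{f(c)}{f(Uc)}}\ \le\ \big(\max_{\Delta_k}f\big)^{k},
\]
because the first product telescopes along each of the $k$ rows, and the second along each of the $k$ columns. Every black cell $e$ encloses its upper right corner, so $N_e\le d_{k+1}-1$ for $e\in\Delta_k$. By \eqref{green} and $G\ge0$,
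\begin{equation}\label{fbound}
\max_{\Delta_k}f\le1+\sum_{e\in\Delta_k}N_e\le\frac{k(k+1)}2\,d_{k+1}.\qedhere
\end{equation}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Proposition~\ref{P1} shows that (b) implies (a).

We have $\kappa_k/|\Delta_k|\to\theta$. This is clear in the periodic case. In the random case $\theta$ is the probability that a given cell is a defect, and we use the pointwise ergodic theorem \cite{Lin}: averages of an integrable function converge almost surely to its mean along any F{\o}lner sequence $F_k$ with $|\bigcup_{j<k}(F_k-F_j)|\le C|F_k|$. The triangles $\Delta_k$ form such a sequence. Proposition~\ref{P2} now gives $\liminf k^{-1}\log d_k\ge\frac\theta2\log2$. In particular (a) implies (c).

Assume (c). By periodicity or stationarity there are no defects at all. Moreover, a row or column containing a black cell contains black cells arbitrarily far in both directions; in the random case this is Poincar\'e recurrence. So $U$ and $R$ are commuting bijections of the black set. Three black corners of a rectangle can be written $c$, $R^ic$, $U^jc$ with $i,j\in\mathbb Z$. The black cell $U^jR^ic=R^iU^jc$ lies in the column of $R^ic$ and in the row of $U^jc$, so it is the fourth corner. This proves (b).

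Finally, suppose that the periods are $(h_1,h_2)$ and that $c$ is a defect in the quadrant. The cell $c^*=c+(h_1,h_2)$ is again a defect. It is reached by steps $U$ and $R$ from $Uc$, via $c+(0,h_2)$, and from $Rc$, via $c+(h_1,0)$. With $M$ as in Proposition~\ref{P2}, Lemma~\ref{L4} gives $M(c)\ge2M(c^*)$. Iterating, $M(c)\ge2^j$ as long as $c+j(h_1,h_2)\in\Delta_k$. With \eqref{fbound} this gives $E\ge(\log2)/(h_1+h_2)$.
\end{proof}

\paragraph{Independent random colourings.} Colour each cell black with probability $\rho\in(0,1)$, independently. A cell is black and flat exactly when it is the lower left corner of a rectangle with four black corners whose other boundary cells are all white. This has probability
\[
\sum_{i,j\ge1}\rho^4(1-\rho)^{2(i-1)+2(j-1)}=\frac{\rho^2}{(2-\rho)^2}.
\]
Subtracting it from $\rho$ gives $\theta$. Therefore, almost surely,
\[
E\ \ge\ \frac{\rho(1-\rho)(4-\rho)}{2(2-\rho)^2}\,\log2\ >\ 0 ,
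\]
which proves the non-integrability expected in \cite{HV}.

\medskip\noindent{\bf Caveat:} Condition (b) is not necessary for $E=0$ without some recurrence of the pattern. With only three black cells in the whole plane, the degrees are bounded. Theorem~\ref{T1} and Propositions~\ref{P1} and \ref{P2} need no such assumption.

\section{The entropy of periodic patterns}\label{S6}

\subsection{A determinant}
Let the colouring have periods $(h_1,h_2)$. For classes $\mathbf e,\mathbf c$ of black cells modulo the periods, choose $c\in\mathbf c$ and put
\[
\mathcal A_{\mathbf e\mathbf c}(s)=\sum_{e\in\mathbf e}A(e,c)\,s^{|e|-|c|}.
\]
Thus the column $\mathbf c$ of the finite matrix $\mathcal A(s)$ is found by following the two arms of $c$.

\begin{theorem}\label{T3}
If $\det(I-\mathcal A(s))$ has no zero in $(0,1)$, then $E=0$. Otherwise $E=-\log s_0$, where $s_0$ is its smallest zero in $(0,1)$. In both cases $\exp E$ is an algebraic integer.
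\end{theorem}

\begin{proof}
Along a zigzag, the class of the current black cell and the direction of exit evolve by a permutation of a finite set. So zigzags are periodic. For some $L$, every entry of $\mathcal A$ is therefore an integer polynomial divided by $1-s^L$, and $\mathcal A(0)=0$.

Form $\mathcal G(s)$ from $G$ in the same way. Then $\mathcal G=(I-\mathcal A)^{-1}$, and its coefficients are nonnegative by Lemma~\ref{L4}. By \eqref{green} and periodicity, $N_e$ is the sum of the coefficients of $s^0,\dots,s^{|e|}$ in the row $\mathbf e$ of $\mathcal G$. The levels occurring in a class form an arithmetic progression, and at every large level a class that occurs has a representative in the quadrant. Also, at most $k^2$ terms appear in \eqref{deg} when $n+m\le k$. It follows that $\exp E=\max(1,1/r)$, where $r$ is the smallest radius of convergence of the entries of $\mathcal G$.

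Since $\mathcal A$ is holomorphic for $|s|<1$, the determinant has no zero in $|s|<\min(1,r)$. If $r<1$, Pringsheim's theorem shows that $s=r$ is a singularity of an entry of $\mathcal G$, hence a zero of the determinant. This proves the formula. Finally, the determinant is an integer polynomial with constant term $1$, divided by a power of $1-s^L$. So $1/s_0$ is an algebraic integer.
\end{proof}

\subsection{Examples}
As in \cite{HV}, a pattern is listed row by row from the lower left corner, with $1$ for black.

\paragraph{Small periods.} Condition (b) can be checked within one period. For $h_1=2$ it says that a row $11$ does not occur together with a row $01$ or $10$. So among the $2\times2$ patterns only those with three black cells are non-integrable. Of the fourteen classes of $2\times3$ patterns, the non-integrable ones are exactly
\[
[110100],\quad[001011],\quad[110101],\quad[111001],\quad[111110].
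\]
The first four are the ones listed in \cite{HV}. The last one is not assigned in the lists given there.

\paragraph{Three black cells per period.} Suppose that a period $(h_1,h_2)$ contains just three black cells: $X$, a cell $Y$ in the row of $X$, and a cell $Z$ in the column of $X$. Deleting the white rows and columns, we may take $X=(0,0)$, $Y=(1,0)$, $Z=(0,1)$ modulo $2$. The arms of $X$ and $Y$ run through the following black cells:
\begin{align*}
X:\quad &(0,1),(2,1)\quad\text{and}\quad(1,0),(1,2), &\hat X&=(2,2),\\
Y:\quad &(1,2),(2,2),(2,3),(4,3),(4,4)\quad\text{and}\\
&(2,0),(2,1),(4,1),(4,2),(5,2), &\hat Y&=(5,4).
\end{align*}
Those of $Z$ are the mirror images of those of $Y$. Put $\xi=s^{h_1}$ and $\eta=s^{h_2}$. Up to conjugation by a diagonal matrix, $I-\mathcal A$ is
\[
\begin{pmatrix}
1+\xi\eta&-\xi(1+\eta)(1+\xi\eta)&-\eta(1+\xi)(1+\xi\eta)\\
-(1+\eta)&1+\xi^2\eta^2-\eta(1+\xi^2)&-\eta(1+\xi)(1+\eta)\\
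-(1+\xi)&-\xi(1+\xi)(1+\eta)&1+\xi^2\eta^2-\xi(1+\eta^2)
\end{pmatrix}.
\]
Its determinant is $(1+\xi\eta)(B-C)(B+C)$, where
\[
B=(1-\xi\eta)^2-(\xi+\eta)(1+\xi\eta),\qquad C=2\sqrt{\xi\eta}\,(1+\xi)(1+\eta).
\]
As $s$ increases from $0$, the factor $B-C$ vanishes first, and
\[
B-C=(1+\xi\eta)^2-\big(\sqrt\xi+\sqrt\eta\,\big)^2\big(1+\sqrt{\xi\eta}\,\big)^2 .
\]
Hence $E=-\log s_0$, with $s_0$ the smallest positive root of
\begin{equation}\label{Lshape}
1+s^{h_1+h_2}=\big(s^{h_1/2}+s^{h_2/2}\big)\big(1+s^{(h_1+h_2)/2}\big).
\end{equation}
For $h_1=h_2=h$ the entropy is proportional to $1/h$. So the bound $(\log2)/(h_1+h_2)$ of Theorem~\ref{T2} has the right order.

\paragraph{The pattern $[1011]$.} For periods $(2,2)$, equation \eqref{Lshape} becomes $s^4-2s^3-2s+1=0$. This proves the value $E\approx\log2.29663$ fitted in \cite{HV}.

The degrees themselves give a check on Theorem~\ref{T1}. Translate the pattern so that the cells $X$ have odd level. Write $X_k$ and $Y_k$ for the values of $N$ at odd and even levels $k$, respectively. Then \eqref{rec} reads
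\begin{align*}
X_k+X_{k-4}&=1+2(Y_{k-1}+Y_{k-3}+Y_{k-5}+Y_{k-7}),\\
Y_k+Y_{k-8}&=1+X_{k-1}+X_{k-3}+2(Y_{k-2}+Y_{k-4}+Y_{k-6}),
\end{align*}
so that $Y_0,X_1,Y_2,\dots=1,3,6,15,33,78,174,414,918,\dots$ By \eqref{deg}, the degree on an even diagonal $k$ is $1+Y_{k-2}+Y_{k-4}+Y_{k-6}+Y_{k-8}$. On an odd diagonal, at the upper right corner of a cell $X$, it is $1+X_{k-2}+2(Y_{k-5}+Y_{k-7})$. For $k=1,\dots,10$ this gives
\[
1,\;2,\;4,\;8,\;18,\;41,\;93,\;215,\;493,\;1132,
\]
in agreement with the sequence reported in \cite{HV}.

\paragraph{The patterns $[001011]$ and $[110100]$.} For periods $(2,3)$, equation \eqref{Lshape} reduces to $(1-s)(1-s^2)=s^{3/2}$. Both patterns thus have entropy $\log\lambda$, where $\lambda\approx1.9636$ is the largest root of
\[
\lambda^6-2\lambda^5-\lambda^4+3\lambda^3-\lambda^2-2\lambda+1 .
\]
Only the estimate $\log1.96$, for the first pattern, was available in \cite{HV}.

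\section{Discussion}

For periodic and stationary ergodic colourings, the weak Lax pair of the flipped H1$\epsilon$ model leads to an integrable system only when the bond dynamics splits into independent copies of Q1. In every other case there is a positive density of cells whose singularities are confined late or never, and this density bounds the entropy from below. Equations \eqref{model} and condition (b) are invariant under the reflections $n\mapsto-n$ and $m\mapsto-m$. The classification is therefore the same for all four diagonal directions of evolution.

The proof uses the black equation only through a few properties. It is an involution in bond variables, its partial maps are M\"obius transformations, and its singular values turn at each cell under a conservation law. It is natural to try the same approach for other quadrirational Yang--Baxter maps \cite{ABSYB} mixed with the identity, but we have not done so. For independent random colourings we have only a lower bound, and the exact entropy as a function of $\rho$ remains open.

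\end{document}
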